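\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Sharp thresholds for the Porous Medium Equation with reaction in every dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the porous medium equation with a monostable, bistable or combustion reaction in $\R^N$, for bounded and compactly supported initial data. We prove that the transition from vanishing to spreading is sharp: in a strictly increasing family of data, at most one member gives a solution that converges neither to 0 nor to 1. We need no restriction on the dimension, no symmetry of the data, and no nondegeneracy or monotonicity of the reaction. In the bistable case the family has to increase in each component of the region that the solution eventually occupies, and this requirement cannot be dropped. We also show that all the large time limits of a threshold solution are stationary, and we describe them. One ingredient is a strong comparison principle that reaches the free boundary and does not use its regularity.
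\end{abstract}

\noindent\textit{Mathematics Subject Classification.} 35K57, 35K65, 35B40, 35B51.

\noindent\textit{Keywords and phrases.} Reaction-diffusion, porous medium equation, sharp threshold, ground states, free boundary.

\section{Introduction and main results}

Our goal is to understand the border between propagation and extinction for the Cauchy problem
\begin{equation}\label{eq:main}
u_t=\Delta u^m+h(u)\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $m>1$ and $N\ge1$. The reaction $h\in C^1([0,\infty))$ satisfies, for some $a\in[0,1)$,
\begin{equation}\label{eq:h}
\begin{gathered}
h(0)=0,\qquad h\le0\text{ in }[0,a],\qquad h>0\text{ in }(a,1),\qquad h<0\text{ in }(1,\infty),\\
\int_0^1h(s)s^{m-1}\,ds>0.
\end{gathered}
\end{equation}
This is the class studied by G\'arriz in~\cite{G}, except that we do not ask $h'(1)<0$. We call $h$ \emph{monostable} if $a=0$, of \emph{combustion} type if $a>0$ and $h\equiv0$ in $[0,a]$, and \emph{bistable} in all the remaining cases. Unless otherwise stated, initial data are nonnegative, bounded and compactly supported, and solutions are bounded weak solutions.

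A solution \emph{spreads} if it converges to 1 locally uniformly as $t\to\infty$, and it \emph{vanishes} if it converges to 0 uniformly. Otherwise it is a \emph{transition solution}. Large data spread, and, except for some monostable reactions, small data vanish~\cite{G}. Spreading solutions are described by travelling waves~\cite{G,DGQ}. What happens between small and large data is left open in those papers. In particular, could transition solutions fill a whole range of data? For linear diffusion this question goes back to Kanel'~\cite{K}.

With slow diffusion there is an obstruction. Let $N=1$ and let $h$ be bistable with $h'(0)<0$. Then there is a nontrivial compactly supported stationary solution~\cite{LZ}. Small data vanish and keep their support in a fixed bounded set, by comparison with $u_t=\Delta u^m-ku$ for some $k>0$. If we add such data to the stationary solution, far from its support, we obtain a continuum of ordered transition solutions. The two parts of the solution never meet. This leads us to consider the open set
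\[
\Omega(u)=\{x\in\R^N: u(x,t)>0\text{ for some }t>0\}.
\]
Our main result says that there is no other obstruction.

\begin{Theorem}\label{thm:main}
Let $u,v$ be the solutions with data $u_0\le v_0$. Assume that
\begin{equation}\label{eq:strict}
u_0\not\equiv v_0\quad\text{in every connected component of }\Omega(v).
\end{equation}
Then either $u$ vanishes or $v$ spreads. Condition~\eqref{eq:strict} holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $h$ is monostable or of combustion type, and $u_0\not\equiv v_0$;
\item[\rm(b)] $u_0<v_0$ a.e.\ in $\{v_0>0\}$;
\item[\rm(c)] $v_0$ is lower semicontinuous and $u_0\not\equiv v_0$ in every component of $\{v_0>0\}$.
\end{itemize}
\end{Theorem}

Here $\not\equiv$ means that the functions differ on a set of positive measure.

\begin{Corollary}\label{cor:threshold}
Let $\{u_0^\lambda\}_{\lambda>0}$ be a nondecreasing family of data, any two of which satisfy~\eqref{eq:strict}. There is $\lambda^*\in[0,\infty]$ such that the solution $u^\lambda$ vanishes for $\lambda<\lambda^*$ and spreads for $\lambda>\lambda^*$. If the family is continuous in $L^1$ and $0<\lambda^*<\infty$, then $u^{\lambda^*}$ does not spread, and it is a transition solution when $a>0$.
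\end{Corollary}

This applies to the multiples $\lambda\psi$ of an arbitrary datum $\psi$. It also applies to the characteristic functions of $\lambda\mathcal O$, where $\mathcal O$ is a bounded open set, star-shaped with respect to the origin. In the latter case $\lambda^*<\infty$, and $\lambda^*>0$ if $a>0$.

Two previous works deal with this question for $m>1$. For $N=1$, Lou and Zhou~\cite{LZ} proved that solutions converge to a stationary solution, and that the threshold is sharp for combustion reactions that increase to the right of $a$. For bistable reactions with $h'(0)<0$ they obtained an interval of transition parameters, which reduces to a point under additional conditions. For $N\ge2$, Zhou~\cite{Z} recently treated combustion reactions and multiples of a radial datum. He assumes that $h$ is nondecreasing near $a$, where a corner is allowed, and, if $N\ge3$, that no nonconstant radial stationary solution tends to $a$ at infinity. To our knowledge, for $N\ge2$ sharpness was not known for nonradial data, nor for bistable or monostable reactions. Theorem~\ref{thm:main} is new in this generality even for $N=1$.

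We turn to the behaviour at the threshold. Let $\omega(u)$ be the set of locally uniform limits of $u(\cdot,t_n)$ along sequences $t_n\to\infty$. By a \emph{ground state} we mean a nonconstant stationary solution $U$ with $0\le U<1$ and $\nabla U^m\in L^2(\R^N)$.

\begin{Theorem}\label{thm:omega}
If $u$ does not spread, then $\omega(u)$ consists of stationary solutions with values in $[0,1)$. If $u$ is a transition solution, we have in addition the following.
\begin{itemize}
\item[\rm(i)] If $h$ is monostable, then $N\ge3$ and every element of $\omega(u)$ tends to $0$ at infinity.
\item[\rm(ii)] If $h$ is of combustion type and $N\le2$, then $u\to a$ locally uniformly.
\item[\rm(iii)] If $h$ is bistable, or if $h$ is of combustion type and $N\ge3$, then $\omega(u)$ consists of ground states. They tend to $0$ at infinity in the combustion case, and also if $h<0$ in $(0,a)$.
\end{itemize}
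\end{Theorem}

We do not claim that $\omega(u)$ is a single function in cases (i) and (iii). That is known in the one-dimensional and radial settings of~\cite{LZ,Z}.

The strong maximum principle gives no information where the equation degenerates. We replace it by the next result.

\begin{Theorem}\label{thm:separation}
Let $u,v$ be the solutions with data $u_0\le v_0$, $u_0\not\equiv v_0$, and assume $\Omega(u)=\R^N$. Then for all large $t$ we have $u(\cdot,t)<v(\cdot,t)$ on the closed set $\supp u(\cdot,t)$. In particular, the two free boundaries do not touch.
\end{Theorem}

Section~\ref{sec:basic} contains basic properties and criteria for spreading. Theorems~\ref{thm:omega} and~\ref{thm:separation} are proved in Sections~\ref{sec:energy} and~\ref{sec:separation}. In Section~\ref{sec:instability} we show that two ordered transition solutions would produce an infinite increasing chain of ground states, which is incompatible with their instability. This proves Theorem~\ref{thm:main} except in case (ii) above. There the limit is the constant $a$ and $h'(a)=0$, so there is no linear instability to use. In Section~\ref{sec:combustion} we reduce that case to radial solutions and compare their fluxes. Only the primitive of the reaction enters this comparison, which is why $h$ need not be monotone.

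In the semilinear case, $m=1$, Kanel's question was answered for $N=1$ by Zlato\v s~\cite{Zl}, and for general families of data by Du and Matano~\cite{DM}. In higher dimensions Pol\'a\v cik~\cite{P} treated bistable reactions with $h'(0)<0$, and Muratov and Zhong~\cite{MZ} treated radially nonincreasing data. We take several ideas from these works. Trading a dilation of the datum for a larger reaction comes from~\cite{Zl}. Comparison with small translates appears in~\cite{DM,Z}, the instability of ground states is exploited in~\cite{P,MZ}, and the link between spreading and negative energy is due to~\cite{MZ}. The use of ordered chains is familiar from the theory of monotone flows~\cite{H}.

\section{Basic properties and spreading criteria}\label{sec:basic}

We write $w=u^m$, $A=a^m$, and
\[
f(s)=h(s^{1/m}),\qquad F(s)=\int_0^sf,\qquad E(\phi)=\int_{\R^N}\Big(\frac12|\nabla\phi|^2-F(\phi)\Big),
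\]
with $f(s)=0$ for $s<0$. The function $f$ is locally H\"older continuous, and it is $C^1$ in $(0,\infty)$. A bounded function $U\ge0$ is stationary when $W=U^m$ solves $\Delta W+f(W)=0$, and then $W\in C^2(\R^N)$. We use the terms stationary solution and ground state for both $U$ and $W$.

Balls $B_R$ are centred at the origin. We take $R_0$ so that the data under consideration are supported in $B_{R_0}$. By $L$ we denote a Lipschitz constant of $h$ on $[0,2M_0]$, where $M_0\ge1$ bounds the data, and hence the solutions. The letters $c,C$ denote positive constants.

We will use the following standard facts.

\medskip
\noindent(P1) Bounded data give unique bounded solutions, and bounded sub- and supersolutions satisfy the comparison principle. For $t\ge\tau>0$ solutions have a modulus of continuity that depends on the datum only through its supremum, and they are classical where positive. If uniformly bounded data converge in $L^1_{\rm loc}$, the solutions converge locally uniformly for $t>0$. See~\cite{DB,S,PV,V}. Comparison with $y'=h(y)$ gives $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le1$.

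\medskip
\noindent(P2) Let $z$ solve the porous medium equation $z_t=\Delta z^m$ (PME) with datum $u(\cdot,t_0)$. By comparison,
\[
e^{-Lt}z(x,\tau_-(t))\le u(x,t_0+t)\le e^{Lt}z(x,\tau_+(t)),\qquad\tau_\pm(t)=\int_0^te^{\pm(m-1)Ls}ds.
\]
Hence supports are compact and move with finite speed, and positivity sets are nondecreasing in time. If $h\ge0$ in $[0,1]$, solutions of the PME with values in $[0,1]$ are subsolutions, so $\Omega(u)=\R^N$ unless $u\equiv0$. If $u(\cdot,t_0)\le a$, then $u(\cdot,t_0+t)\le z(\cdot,t)$, and $u$ vanishes.

\medskip
\noindent(P3) For $t>0$ we have $w(\cdot,t)\in H^1(\R^N)$, and $E(w(\cdot,1))$ is bounded above in terms of $M_0$ and $R_0$. Writing $E(t)=E(w(\cdot,t))$, for $0<t_1<t_2$,
\begin{equation}\label{eq:energy}
E(t_2)+\int_{t_1}^{t_2}\D(t)\,dt\le E(t_1),\qquad\D(t):=\int_{\{u(\cdot,t)>0\}}mu^{m-1}u_t^2\,dx.
\end{equation}
This is the energy inequality for the Dirichlet problem in a ball containing the support; see~\cite{ACP,LP,V}.

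\medskip
\noindent(P4) (Aleksandrov's reflection principle~\cite{CVW,V}.) If a hyperplane does not meet $B_{R_0}$, then $u(\cdot,t)$ lies above its reflection on the side containing $B_{R_0}$. This follows by comparison in a half-space. It therefore holds, with the same $R_0$, for every solution whose datum satisfies these inequalities. In particular, for every unit vector $e$,
\begin{equation}\label{eq:reflection}
\begin{gathered}
u(\cdot,t)\text{ is nonincreasing in the direction }e\text{ in }\{x\cdot e\ge R_0\},\\
u(y,t)\le u(x,t)\quad\text{if }|y|\ge|x|+2R_0.
\end{gathered}
\end{equation}
Thus the maximum of $u(\cdot,t)$ is attained in $\overline B_{R_0}$. These properties pass to pointwise limits.

\medskip
\noindent(P5) Suppose that $u\le v$ and $u=v>0$ at $(x_0,t_0)$. Let $\C$ be the component of $\{v(\cdot,t_0)>0\}$ containing $x_0$. Then $u=v$ in $\C\times(0,t_0]$, and so $u_0=v_0$ a.e.\ in $\C$. Indeed, near a point where $u=v>0$ both solutions are classical. The strong maximum principle propagates the equality first over $\C\times\{t_0\}$, and then backwards in time as long as $v>0$. Where $v=0$ there is nothing to prove. It follows that the open sets $\{v(\cdot,t)>u(\cdot,t)\}$ are nondecreasing in $t$.

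\medskip
Let us check the last assertion of Theorem~\ref{thm:main}. Case (a) follows from (P2). Let $\C$ be a component of $\Omega(v)$, so that $v=0$ on $\partial\C$ for $t>0$. Multiply the equation by $\eta(v/\varepsilon)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ in $[0,1]$ and $\eta=1$ in $[2,\infty)$. Integrating over $\C$ and letting $\varepsilon\to0$, we get $\int_\C v(\cdot,t)\le e^{Lt}\int_\C v_0$. Hence $v_0\not\equiv0$ in $\C$, which gives (b). In case (c) the set $\{v_0>0\}$ is open and contained in $\Omega(v)$, so $\C$ contains one of its components.

The next lemma adapts the homogeneity argument of B\'enilan and Crandall~\cite{BC}.

\begin{Lemma}\label{lem:BC}
Let $K_0=(m2^{m-1}+1)L$. If $k(t)\in(0,2]$ and $s(t)$ satisfy
\[
k'=-K_0|k-1|,\qquad s'=k^{m-1},\qquad s(0)=0,
\]
then $k(t)u(x,t_0+s(t))$ is a subsolution for every $t_0\ge0$. Moreover, there is a constant $K$ such that $u_t\ge-Ku$ for $t\ge1$. In particular $u_t\in L^1_{\rm loc}(\R^N\times[1,\infty))$, and $\Delta w(\cdot,t)=u_t-h(u)\in L^1(\R^N)$ for a.e.\ $t>1$.
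\end{Lemma}

\begin{proof}
Substitution in the equation leaves the residual $k'u+k^mh(u)-h(ku)$, which is at most $(k'+K_0|k-1|)u=0$. Take now $k=1-\varepsilon e^{K_0t}$. Comparison gives $u(x,t_0+1)\ge k(1)u(x,t_0+s(1))$, with equality for $\varepsilon=0$. Differentiating at $\varepsilon=0$ we obtain $u_t\ge-Ku$ at $(x,t_0+1)$ whenever $u>0$ there. Thus $e^{Kt}u(x,t)$ is continuous and nondecreasing for $t\ge1$, and it is $C^1$ in $t$ once it is positive. So it is absolutely continuous in $t$, and the last assertions follow from Fubini's theorem.
\end{proof}

By a \emph{compact subsolution} we mean a compactly supported $\phi\in H^1(\R^N)$ such that $0\le\phi\le1$, $\phi\not\equiv0$ and $\Delta\phi+f(\phi)\ge0$ in $\R^N$.

\begin{Lemma}\label{lem:sliding}
Let $\phi$ be a compact subsolution. Assume that every stationary solution $W$ with $\phi\le W\le1$ is positive on $\supp\phi$. This always holds if $h\ge0$ in $[0,1]$. If $w(\cdot,t_0)\ge\phi$ for some $t_0$, then $u$ spreads.
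\end{Lemma}

\begin{proof}
If $h\ge0$ in $[0,1]$, such a $W$ is superharmonic, hence positive.

The solution with datum $\phi^{1/m}$ is nondecreasing in time, so its $m$-th power converges to a stationary solution $W$ with $\phi\le W\le1$. It suffices to show that $W\equiv1$. The set of $y\in\R^N$ such that $\phi_y:=\phi(\cdot-y)\le W$ is closed and nonempty. For $y$ in this set, $W>0$ on $\supp\phi_y$. In $\{W>0\}$ the difference $W-\phi_y$ is a nonnegative supersolution of a linear equation with a locally bounded potential. It cannot vanish identically in a component of $\{W>0\}$, since that component and its boundary would then lie in $\supp\phi_y$. By the weak Harnack inequality, $W-\phi_y\ge c>0$ near $\supp\phi_y$. Hence the set is also open, and $W\ge\|\phi\|_\infty$ in $\R^N$. Since $\phi$ cannot be subharmonic, $\|\phi\|_\infty>A$. Comparison with $y'=h(y)$ gives $W\equiv1$.
\end{proof}

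The following criterion is essentially contained in~\cite{AW,G}. We include a proof because we do not assume $h'(1)<0$.

\begin{Lemma}\label{lem:ball}
For every $b\in(a,1)$ there is $R_b$ such that $u$ spreads if $u(\cdot,t_0)\ge b$ in a ball of radius $R_b$.
\end{Lemma}

\begin{proof}
Fix $s\in(A,1)$ with $F(s)>0$, and solve $g''+\varepsilon g'+f(g)=0$, $g(0)=s$, $g'(0)=0$. As long as $g$ decreases and is nonnegative, $\frac12g'^2+F(g)=F(s)-O(\varepsilon)$. Since $f>0$ in $(A,s]$ and $F\le0$ in $[0,A]$, for small $\varepsilon>0$ the function $g$ decreases until it reaches $0$, and it does so with negative slope. Extend it by zero afterwards. If $\rho>(N-1)/\varepsilon$, then $\phi(x)=g((|x|-\rho)_+)$ is a compact subsolution. A nonnegative $C^1$ function above $\phi$ cannot vanish on the boundary of $\supp\phi$, so Lemma~\ref{lem:sliding} applies to $\phi$.

As $R\to\infty$, the solution with datum $b\mathbf 1_{B_R}$ converges locally uniformly to the solution of $y'=h(y)$, $y(0)=b$, which tends to 1. Hence for large $R$ it lies above $\phi^{1/m}$ at some time.
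\end{proof}

\begin{Lemma}\label{lem:negative}
Assume that $h\ge0$ in $[0,1]$ and that $u$ does not spread. If $\psi\in H^1(\R^N)$ and $0\le\psi\le w(\cdot,t)$ for some $t$, then $E(\psi)\ge0$.
\end{Lemma}

\begin{proof}
Suppose $E(\psi)<0$. Since $E(\min\{\psi,1\})\le E(\psi)$, we may assume $\psi\le1$. As $\psi$ has compact support, $E$ has a minimizer $\phi$ in $\{\phi\in H^1:0\le\phi\le\psi\}$, and $\phi\not\equiv0$. For every test function $\varphi\ge0$ and every $\varepsilon>0$,
\[
E(\phi-\varepsilon\varphi)\ge E((\phi-\varepsilon\varphi)_+)\ge E(\phi).
\]
Letting $\varepsilon\to0$ we see that $\phi$ is a compact subsolution. By Lemma~\ref{lem:sliding}, $u$ spreads.
\end{proof}

\section{A bound for the energy}\label{sec:energy}

Throughout this section $u$ is a solution that does not spread. If $h$ is bistable, fix $b\in(a,1)$ with $F(b^m)<0$, so that $F\le0$ in $[0,b^m]$. By Lemma~\ref{lem:ball} and~\eqref{eq:reflection}, $u<b$ for $|x|\ge R_b+2R_0$. Hence in this case there is $R_1$ such that
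\begin{equation}\label{eq:confined}
F\le0\text{ in }[0,w(x,t)]\qquad\text{for }|x|\ge R_1,\ t\ge1.
\end{equation}

\begin{Lemma}\label{lem:quasi}
We have $\int_1^\infty\D<\infty$ and $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty<1$. Every sequence $t_n\to\infty$ has a subsequence along which $u(x,t_n+t)$ converges, locally uniformly in $\R^{N+1}$, to a stationary solution.
\end{Lemma}

\begin{proof}
The energy is bounded below. This follows from~\eqref{eq:confined} in the bistable case and from Lemma~\ref{lem:negative} otherwise. So $\int_1^\infty\D<\infty$ by~\eqref{eq:energy}. Since $\D$ is a multiple of $\|\partial_tu^{(m+1)/2}\|_2^2$, the limits provided by (P1) do not depend on $t$. Such a limit satisfies $U\le1$, and $U\not\equiv1$ by Lemma~\ref{lem:ball}. The strong maximum principle gives $U<1$. The bound for $\|u\|_\infty$ follows because the maximum is attained in $\overline B_{R_0}$.
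\end{proof}

\begin{Lemma}\label{lem:confined}
If $h$ is of combustion type and $N\ge3$, then~\eqref{eq:confined} holds for some $R_1$.
\end{Lemma}

\begin{proof}
Let $Y(t)=\big\|\big(u(\cdot,t)^{(m+1)/2}-(a/2)^{(m+1)/2}\big)_+\big\|_2$. Then
\[
c\,|\{u(\cdot,t)\ge a\}|\le Y(t)^2\le C\,|\{u(\cdot,t)>a/2\}|.
\]
By~\eqref{eq:reflection} it suffices to prove that $Y$ is bounded. Since $\int_1^\infty\D<\infty$, we have $|Y(t_2)-Y(t_1)|\le C|t_2-t_1|^{1/2}$ for $t_1,t_2\ge1$.

Suppose that $Y(t_0)=R^{N/2}$ with $R$ large. All the constants below are independent of $R$. On the interval $[t_0,t_0+c_0R^N]$ the function $Y$ is comparable to $R^{N/2}$. By~\eqref{eq:reflection}, at these times
\[
u>a/2\ \text{ in }B_{c_1R},\qquad u<a\ \text{ outside }B_{C_1R}.
\]
The solution of the PME with datum $\frac a2\mathbf 1_{B_{c_1}}$ is positive on $\overline B_{3C_1}$ at some time $C_2$. By scaling and comparison, $u\ge c_2>0$ in $B_{3C_1R}$ for $t\in[t_0+C_2R^2,t_0+c_0R^N]$. As $N\ge3$, we can fix one such time with $\D(t)\le CR^{-N}$.

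Take a smooth function $\chi(r)$ with values in $[0,1]$, equal to 1 for $r\le C_1R$, supported in $r<3C_1R$, and with $|r\chi'|\le1$. The solution is classical in $B_{3C_1R}$, and $F(w)=0$ outside $B_{C_1R}$. Multiplying the equation by $\chi(|x|)\,x\cdot\nabla w$ we get the Pohozaev identity
\begin{align*}
\int u_t\,\chi\,x\cdot\nabla w&=\int\Big(\frac{N-2}2\chi|\nabla w|^2+r\chi'\Big(\frac12|\nabla w|^2-w_r^2\Big)-NF(w)\Big)\\
&\le NE(t)-\frac12\|\nabla w\|_2^2.
\end{align*}
The left-hand side is at least $-CR\,\D(t)^{1/2}\|\nabla w\|_2$. Therefore $\|\nabla w\|_2\le C$. But Sobolev's inequality gives $\|\nabla w\|_2^2\ge cR^{N-2}$. So $R$ is bounded.
\end{proof}

Whenever~\eqref{eq:confined} holds, (P3) shows that every solution $\tilde u\le u$ satisfies
\begin{equation}\label{eq:finite}
\int_{\R^N}\Big(\frac12|\nabla\tilde u^m|^2+F(\tilde u^m)_-\Big)(x,t)\,dx\le C\qquad\text{for }t\ge1,
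\end{equation}
with $C$ independent of $\tilde u$. If $N\ge3$, this also bounds $\tilde u^m(\cdot,t)$ in $L^{2N/(N-2)}$. Both bounds pass to locally uniform limits.

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
The first assertion is Lemma~\ref{lem:quasi}. Let $u$ be a transition solution and let $U\in\omega(u)$. By (P2) and (P4), $\max U\ge a$. By~\eqref{eq:reflection}, $U$ has a limit at infinity. This limit is a constant stationary solution, hence a zero of $h$ in $[0,a]$.

If $h\ge0$ in $[0,1]$ and $N\le2$, then $W$ is bounded and superharmonic, hence constant. So $U\equiv a$. When $a=0$ this would make $u$ vanish, by (P4). This proves (i) and (ii).

In case (iii), \eqref{eq:finite} gives $\nabla W\in L^2$ and $F(W)_-\in L^1$, and $W\in L^{2N/(N-2)}$ if $N\ge3$. If $U$ were constant it would equal $a$. This is excluded by $F(A)<0$ in the bistable case, and by $W\in L^{2N/(N-2)}$ in the combustion case. The same integrability properties give the statement on the limit at infinity.
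\end{proof}

\section{Separation of ordered solutions}\label{sec:separation}

Let $u\le v$ be two solutions. In the set $\{u>0\}$ we define
\[
q=v^m-u^m,\qquad\mathcal L=\partial_t-mu^{m-1}\Delta.
\]
A direct computation gives $\mathcal Lw=mu^{m-1}h(u)$ and
\begin{equation}\label{eq:q}
\mathcal Lq=m(v^{m-1}-u^{m-1})v_t+mu^{m-1}(h(v)-h(u)).
\end{equation}
Note that $v(v^{m-1}-u^{m-1})\le q$ and $mu^{m-1}(v-u)\le q$. By Lemma~\ref{lem:BC}, for $t\ge1$,
\begin{equation}\label{eq:Lq}
|\mathcal Lw|\le mLw,\qquad\mathcal Lq\ge-K_1q,\qquad K_1=mK+L.
\end{equation}
Step 1 below is a boundary Harnack inequality for $\mathcal L$. The barrier is built from $w$ itself, so nothing has to be known about the free boundary.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Take $T_1\ge1$ with $u(\cdot,T_1)>0$ on $\overline B_{R_0}$. For $t\ge T_1$ the set $\{v(\cdot,t)>0\}$ contains $\overline B_{R_0}$, and it is connected by~\eqref{eq:reflection}. By (P5),
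\begin{equation}\label{eq:interior}
u<v\quad\text{in }\{v>0,\ t\ge T_1\}.
\end{equation}

\noindent\emph{Step 1. There are $T_2>T_1$ and $k_0\in(1,2]$ with $v(\cdot,T_2)\ge k_0u(\cdot,T_2)$.}

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $\supp u(\cdot,T_1)$, and $\chi=1$ outside a ball $B$. Choose $T_2>T_1$ with $u(\cdot,T_2)>0$ on $\overline B$. Let $\theta(t)$ be affine with $\theta(T_1)=1/4$ and $\theta(T_2)=1/2$. Set
\[
\Theta=w\,\big(\chi(x)-\theta(t)+w^\gamma\big),\qquad\gamma=\frac{m-1}{2m},
\]
so that $u^{m-1}=w^{2\gamma}$. Then
\begin{align*}
\mathcal L\Theta={}&\big(\chi-\theta+(1+\gamma)w^\gamma\big)\mathcal Lw-\theta'w\\
&-mw^{2\gamma}\Big(w\Delta\chi+2\nabla w\cdot\nabla\chi+\gamma(1+\gamma)w^{\gamma-1}|\nabla w|^2\Big).
\end{align*}
By Young's inequality, the last two terms in the bracket add up to at least $-\gamma^{-1}w^{1-\gamma}|\nabla\chi|^2$. Hence $\mathcal L\Theta\le mL|\Theta|+w(Cw^\gamma-\theta')$. Fix $\delta>0$ with $C\delta^\gamma\le\theta'$ and $\delta^\gamma\le1/4$. Then $\mathcal L\Theta\le mL|\Theta|$ in the bounded set
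\[
\mathcal R=\{(x,t):0<w<\delta,\ T_1<t\le T_2\}.
\]

Consider $\Xi=e^{K_1t}q-c\,e^{-mLt}\Theta$, which is continuous on $\overline{\mathcal R}$. At a point of $\overline{\mathcal R}\setminus\mathcal R$ we have $t=T_1$, or $w=0$, or $w=\delta$. In the first two cases $\Theta\le0$. The points of the third kind lie in a compact set where $q>0$, by~\eqref{eq:interior}. So $\Xi\ge0$ on $\overline{\mathcal R}\setminus\mathcal R$ if $c>0$ is small. Wherever $\Xi<0$ we have $\Theta>0$, and thus $\mathcal L\Xi\ge0$ by~\eqref{eq:Lq}. The weak maximum principle gives $\Xi\ge0$ in $\mathcal R$.

At time $T_2$ we have $\Theta\ge w/2$ outside $B$, while $q>0$ on the compact set $\overline B\cup\{w\ge\delta\}$. Therefore $q(\cdot,T_2)\ge c'w(\cdot,T_2)$ for some $c'>0$, as claimed.

\medskip
\noindent\emph{Step 2. If $T_1\le t<t'$, then $\supp u(\cdot,t)\subset\{u(\cdot,t')>0\}$.}

We use the following theorem of Caffarelli and Friedman~\cite{CF}; see also~\cite[Chapter~14]{V}. Let $z$ solve the PME with a continuous, compactly supported datum. If $x_0\notin\supp z(\cdot,0)$ and $x_0\in\supp z(\cdot,\tau)$, then $z(x_0,\tau')>0$ for all $\tau'>\tau$.

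Let $x_0\in\supp u(\cdot,t)$. We may assume $|x_0|>R_0$. Then $t_*=\inf\{s:x_0\in\supp u(\cdot,s)\}$ lies in $(0,t]$. Apply (P2) with $t_0=t_*-\varepsilon$. We have $x_0\notin\supp z(\cdot,0)$ and $x_0\in\supp z(\cdot,\tau_+(2\varepsilon))$. For small $\varepsilon$ we also have $\tau_+(2\varepsilon)<\tau_-(3\varepsilon)$. Hence $u(x_0,t_*+2\varepsilon)>0$, and so $u(x_0,t')>0$.

\medskip
\noindent\emph{Step 3.} Apply Lemma~\ref{lem:BC} with $k=1+(k_0-1)e^{-K_0t}$. By Step 1, $v(\cdot,T_2+t)\ge u(\cdot,T_2+s(t))$, and $s(t)>t$ for $t>0$. By Step 2, $v(\cdot,T_2+t)>0$ on $\supp u(\cdot,T_2+t)$. We conclude by~\eqref{eq:interior}.
\end{proof}

\begin{Corollary}\label{cor:room}
Assume $h\ge0$ in $[0,1]$. Let $u\le v$ be different transition solutions. There are $T\ge1$, $\varepsilon>0$ and $\mu>1$ such that for $t\ge T$, $x\in\R^N$ and $|y|\le\varepsilon$,
\[
u(x+y,t)\le v(x,t)\le1,\qquad u(x/\mu,t)\le v\big(x,T+\mu^2(t-T)\big).
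\]
\end{Corollary}

\begin{proof}
Take $T$ so large that $v\le1$ for $t\ge T$ (Lemma~\ref{lem:quasi}) and that Theorem~\ref{thm:separation} applies at time $T$. By uniform continuity, both inequalities hold at $t=T$ if $\varepsilon$ and $\mu-1$ are small. They persist by comparison. Indeed, $u(x/\mu,T+t/\mu^2)$ solves the equation with reaction $\mu^{-2}h$, and $\mu^{-2}h\le h$ in $[0,1]$.
\end{proof}

\section{Instability of ground states}\label{sec:instability}

\subsection{The stationary problem}

The cutoff argument in the next lemma is of the type used in~\cite{BCN}. Some care is needed because $f'$ may be unbounded near $0$.

\begin{Lemma}\label{lem:unstable}
Let $W$ be a ground state satisfying~\eqref{eq:reflection}. Then $\{W>0\}$ has finitely many components. Each component $\C$ contains a point of $\overline B_{R_0}$ where $W>A$, and there is $\varphi\in C_c^\infty(\C)$ with
\[
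\mathcal Q(\varphi):=\int\big(|\nabla\varphi|^2-f'(W)\varphi^2\big)<0.
\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:reflection}, $W$ attains its maximum over $\C$ at a point $x_\C\in\C\cap\overline B_{R_0}$. It is not constant in $\C$, since either $\C=\R^N$ or $W=0$ on $\partial\C$. So it is not subharmonic in $\C$, and $W(x_\C)>A$. If $a>0$, the compact set $\{W\ge A\}\cap\overline B_{R_0}$ is covered by the components and meets all of them, so there are finitely many. If $a=0$, then $W$ is superharmonic and $\C=\R^N$.

Suppose that $\mathcal Q\ge0$ on $C_c^\infty(\C)$. Fix a unit vector $e$ and let $\psi=\partial_eW\in C^1\cap L^2$. Then $\Delta\psi+f'(W)\psi=0$ in $\C$. Moreover $\psi=0$ on $\partial\C$, where $W$ attains its minimum. Let $\eta_R$ be a cutoff equal to 1 in $B_R$ and supported in $B_{2R}$, with $|\nabla\eta_R|\le C/R$. For $\varepsilon>0$ the function
\[
\theta=(1-\varepsilon/\psi)\,\eta_R\,\mathbf 1_{\C\cap\{\psi>\varepsilon\}}
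\]
is Lipschitz with compact support in $\C$. Testing the equation for $\psi$ with $\psi\theta^2$ gives
\[
\mathcal Q(\psi\theta)=\int\psi^2|\nabla\theta|^2\le\frac C{R^2}\int\psi^2+2\int_{B_{2R}\cap\{\psi>\varepsilon\}}\frac{\varepsilon^2}{\psi^2}|\nabla\psi|^2.
\]
For fixed $R$ the last integral tends to 0 with $\varepsilon$, by dominated convergence. We thus find $\varphi_n\to\psi_+$ in $H^1_{\rm loc}(\C)$ with $\mathcal Q(\varphi_n)\to0$. The Cauchy--Schwarz inequality for the nonnegative form $\mathcal Q$ shows that $\Delta\psi_++f'(W)\psi_+=0$ in $\C$. Since $\psi_+(x_\C)=0$, we get $\psi_+\equiv0$ in $\C$. As $e$ is arbitrary, $W$ is constant in $\C$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:chain}
Let $W_1\le W_2\le\dots$ be stationary solutions converging locally uniformly to a ground state $W$ that satisfies~\eqref{eq:reflection}. Then $W_k\equiv W$ for large $k$.
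\end{Lemma}

\begin{proof}
Otherwise there is a component $\C$ of $\{W>0\}$ in which $W_k\not\equiv W$ for all $k$. In $\C$ the difference $\psi_k=W-W_k$ solves $\Delta\psi_k+c_k\psi_k=0$, where $c_k$ is locally bounded and $c_k\to f'(W)$ locally uniformly. By the strong maximum principle, $\psi_k>0$ in $\C$. Testing with $\varphi^2/\psi_k$ gives $\int|\nabla\varphi|^2\ge\int c_k\varphi^2$ for all $\varphi\in C_c^\infty(\C)$. In the limit this contradicts Lemma~\ref{lem:unstable}.
\end{proof}

\subsection{The gap between two solutions}

In this subsection $a>0$, $u$ is a transition solution, $v\ge u$ is another solution, and $q=v^m-u^m$. The sets
\[
S(t)=\{x\in\overline B_{R_0}:u(x,t)\ge a/2\}
\]
are nonempty by (P2) and (P4). We assume that there is $T>0$ such that $q(\cdot,t)>0$ on $S(t)$ for all $t\ge T$, and we define $G(t)=\max_{S(t)}q(\cdot,t)$.

\begin{Lemma}\label{lem:blowup}
If $\liminf_{t\to\infty}G(t)=0$, there are $t_n\to\infty$ and $U\in\omega(u)$ such that $q(x,t_n+t)/G(t_n)$ converges locally uniformly in $\{U>0\}\times(-\infty,0)$ to a function $\zeta\ge0$ with
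\begin{gather}
\zeta_t=mU^{m-1}\big(\Delta\zeta+f'(W)\zeta\big),\label{eq:linear}\\
\max\{\zeta(x,t):|x|\le R_0,\ U(x)\ge a/2\}\ge1/2\quad\text{for all }t<0.\label{eq:record}
\end{gather}
\end{Lemma}

\begin{proof}
The function $G$ is bounded away from 0 on compact subsets of $[T,\infty)$. Choose $t_n\in[T,n]$ with $G(t_n)\le2\inf_{[T,n]}G$. Then $G(t_n)\to0$, $t_n\to\infty$, and $G\ge G(t_n)/2$ in $[T,t_n]$. We may assume that $u(x,t_n+t)\to U(x)$.

By Theorem~\ref{thm:omega}, $U$ is a ground state or the constant $a$. In both cases each component of $\{U>0\}$ contains a point $x_0\in\overline B_{R_0}$ with $U(x_0)\ge a$. At that point $q(x_0,t_n)\le G(t_n)$ for large $n$.

On compact subsets of $\{U>0\}\times\R$ the time translates of $u$ and $v$ are bounded away from 0, so they satisfy uniform interior Schauder estimates. There~\eqref{eq:q} is a uniformly parabolic equation $\mathcal Lq=c_nq$ with $c_n$ bounded. By Harnack's inequality, $q(x,t_n+t)/G(t_n)$ is locally bounded in $\{U>0\}\times(-\infty,0)$. In that set the translates of $v$ then converge to $U$, those of $v_t$ converge to 0, and $c_n\to h'(U)=mU^{m-1}f'(W)$. Parabolic estimates give a limit $\zeta$ solving~\eqref{eq:linear}. Property~\eqref{eq:record} follows from the choice of $t_n$.
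\end{proof}

\begin{Lemma}\label{lem:gap}
If $\omega(u)$ consists of ground states, then $\liminf_{t\to\infty}G(t)>0$.
\end{Lemma}

\begin{proof}
Otherwise take $U$ and $\zeta$ from Lemma~\ref{lem:blowup}, and let $\C$ be a component of $\{U>0\}$. By Lemma~\ref{lem:unstable} there are a smooth domain $\C'\Subset\C$, a number $\lambda>0$ and a function $\varphi>0$ in $\C'$ with
\[
mU^{m-1}\big(\Delta\varphi+f'(W)\varphi\big)=\lambda\varphi\ \text{ in }\C',\qquad\varphi=0\ \text{ on }\partial\C'.
\]
Integration by parts shows that $y(t)=\int_{\C'}\zeta\varphi\,U^{1-m}$ satisfies $y'\ge\lambda y$. So $y(t)\to0$ as $t\to-\infty$. By Harnack's inequality, $\zeta(\cdot,t)\to0$ locally uniformly in $\C$. This holds in each of the finitely many components, contradicting~\eqref{eq:record}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, first part}

Assume that $u$ does not vanish and $v$ does not spread. Then $u$, $v$ and all the solutions between them are transition solutions. We fix numbers $0=\lambda_1<\lambda_2<\dots<1/2$.

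\medskip
\noindent\emph{Bistable reactions, and combustion reactions with $N\ge3$.} Let $\mathcal K$ be the closure of the set of $x\in\overline B_{R_0}$ such that $v(x,t)\ge a/2$ for some $t\ge1$. By equicontinuity, $\mathcal K$ is a compact subset of $\Omega(v)$.

Given $x\in\Omega(v)$, the components of $\{v(\cdot,t)>0\}$ that contain $x$ increase to a component of $\Omega(v)$. So~\eqref{eq:strict} and (P5) give $v(x,t)>u(x,t)$ for large $t$. By compactness, $v(\cdot,T)>u(\cdot,T)$ on $\mathcal K$ for some $T\ge1$.

Let $u_k$ be the solution with datum $(1-\lambda_k)u(\cdot,T)+\lambda_kv(\cdot,T)$. It satisfies (P4) with the same $R_0$. By (P5), $u_{k+1}>u_k$ on $\mathcal K$ at all times, and $\mathcal K$ contains the sets $S(t)$ associated with $u_k$. Choose $t_n\to\infty$ such that $u_k(\cdot,t_n)\to U_k$ for every $k$. By Theorem~\ref{thm:omega} and Lemma~\ref{lem:gap}, $U_k\le U_{k+1}$ and $U_k\not\equiv U_{k+1}$.

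The limit $U$ of the $U_k$ is stationary and satisfies~\eqref{eq:reflection}. By Lemma~\ref{lem:quasi} applied to $v$, we have $a\le\max U<1$. The bound~\eqref{eq:finite} holds uniformly for the solutions $u_k\le v(\cdot,T+\cdot)$. Hence, as in the proof of Theorem~\ref{thm:omega}, $U$ is a ground state. This contradicts Lemma~\ref{lem:chain}.

\medskip
\noindent\emph{Monostable reactions.} Let $u_k$ and $\bar u$ be the solutions with data $(1-\lambda_k)u_0+\lambda_kv_0$ and $(u_0+v_0)/2$, and let $w_k=u_k^m$. Apply Corollary~\ref{cor:room} to $\bar u\le v$. Since $u_k\le\bar u$, Lemma~\ref{lem:negative} gives, for $t\ge T$,
\[
0\le E\big(w_k(\cdot/\mu,t)\big)=\frac{\mu^{N-2}}2\int|\nabla w_k|^2-\mu^N\int F(w_k).
\]
Therefore
\[
\frac{1-\mu^{-2}}2\int|\nabla w_k(\cdot,t)|^2\le E(w_k(\cdot,t))\le C,
\]
with $C$ independent of $k$ and $t$.

Since $u_1=u$ does not vanish, we can choose $t_n\to\infty$ such that $w_k(\cdot,t_n)\to W_k$ for every $k$, with $W_1\not\equiv0$. The only constant stationary solution below 1 is 0. So the $W_k$ and their increasing limit are ground states. Corollary~\ref{cor:room}, applied to $u_k\le u_{k+1}$, gives $W_k(\cdot+y)\le W_{k+1}$ for all small $y$. As $W_k$ is not constant, $W_k\not\equiv W_{k+1}$. This again contradicts Lemma~\ref{lem:chain}.\qed

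\section{Combustion reactions. Dimensions $N=1,2$}\label{sec:combustion}

It remains to exclude two different ordered transition solutions $u\le v$ when $h$ is of combustion type and $N\le2$. We assume that they exist.

\subsection{Reduction to radial solutions}

\begin{Lemma}\label{lem:radial}
There are $\kappa_1>1$ and a continuous, compactly supported, radially nonincreasing function $\psi$ with values in $[0,1]$ with the following property. For every $\kappa\in[1,\kappa_1]$, the solution with datum $\psi$ and reaction $\kappa h$ is a transition solution.
\end{Lemma}

\begin{proof}
Let $\bar u$ be the solution with datum $(u_0+v_0)/2$. Corollary~\ref{cor:room} provides $\varepsilon>0$ and $\mu>1$ such that, for all large $t$,
\begin{equation}\label{eq:three}
\begin{gathered}
u(\cdot+y,t)\le\bar u(\cdot,t)\le1\quad\text{for }|y|\le\varepsilon,\\
\text{the solution with datum }\bar u(\cdot/\mu,t)\text{ does not spread.}
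\end{gathered}
\end{equation}

\noindent\emph{Step 1. For every $R\ge R_0$ there are arbitrarily large times $s$ with}
\begin{equation}\label{eq:flat}
\max_{\R^N}u(\cdot,s)<\min_{\overline B_R}\bar u(\cdot,s).
\end{equation}
Let $q=\bar u^m-u^m$. Both solutions converge to $a$, and $q>0$ on $\supp u(\cdot,t)$ for large $t$. So Lemma~\ref{lem:blowup} applies with $U\equiv a$. Since $f'(A)=0$, the limit $\zeta$ is a nonnegative solution of $\zeta_t=ma^{m-1}\Delta\zeta$ in $\R^N\times(-\infty,0)$. The scale invariant Harnack inequality, applied to $\zeta-\inf\zeta$, shows that $\zeta(\cdot,t)\to\inf\zeta$ locally uniformly as $t\to-\infty$. By~\eqref{eq:record}, $\inf\zeta\ge1/2$. A diagonal argument now gives $s_n\to\infty$ and $G_n>0$ such that
\[
q(x,s_n+t)/G_n\to1\quad\text{locally uniformly in }\R^{N+1}.
\]

Take any sequence with $0<|y_n|\le\varepsilon$, and set
\[
q_n(x,t)=\frac{\bar u^m(x,s_n+t)-w(x+y_n,s_n+t)}{G_n}.
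\]
By~\eqref{eq:three}, $0\le G_nq_n\le q(x,s_n+t)+q(x+y_n,s_n+t)$. Equation~\eqref{eq:q} holds for the pair $u(\cdot+y_n,\cdot)\le\bar u$. Hence a subsequence of $q_n$ converges locally uniformly to a bounded solution of the heat equation in $\R^{N+1}$, that is, to a constant. Let $x_n=(R_0+\varepsilon)y_n/|y_n|$. By~\eqref{eq:reflection},
\[
G_nq_n(x_n,0)\ge q(x_n,s_n),\qquad G_nq_n(-x_n,0)\le q(-x_n,s_n).
\]
So the constant is 1. As the sequence $y_n$ was arbitrary, $w(x+y,s_n)-w(x,s_n)=o(G_n)$ uniformly for $|x|\le R$ and $|y|\le\varepsilon$. Thus the oscillation of $w(\cdot,s_n)$ on $\overline B_R$ is $o(G_n)$, while $q(\cdot,s_n)\ge G_n/2$ there. This gives~\eqref{eq:flat}.

\medskip
\noindent\emph{Step 2.} Let $\nu=\sqrt\mu$. Take $R\ge R_0$ with $(\nu-1)R\ge2R_0$, and a large $s$ as in Step 1. Define
\[
\psi(x)=\max_{|y|\ge|x|}u(y,s).
\]
We claim that $\psi(\nu x)\le\bar u(x,s)$. For $|x|\le R$ this follows from~\eqref{eq:flat}. For $|x|\ge R$ we have $\nu|x|\ge|x|+2R_0$, and~\eqref{eq:reflection} gives $\psi(\nu x)\le u(x,s)$.

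Thus $\psi(\cdot/\nu)\le\bar u(\cdot/\mu,s)$, and by~\eqref{eq:three} the solution $v^*$ with datum $\psi(\cdot/\nu)$ does not spread. The function $v^*(\nu x,\nu^2t)$ is the solution with datum $\psi$ and reaction $\nu^2h$. On the other hand, the solution with datum $\psi\ge u(\cdot,s)$ and reaction $h$ does not vanish. The solutions are nondecreasing in $\kappa$, so the lemma holds with $\kappa_1=\nu^2$.
\end{proof}

We fix $\kappa\in(1,\kappa_1)$. From now on $u$ and $\tilde u$ denote the solutions with datum $\psi$ and reactions $h$ and $\kappa h$. A tilde marks the quantities associated with $\tilde u$. All the previous results apply to the reaction $\kappa h$. Both solutions are nonincreasing in $r=|x|$, and
\[
u\le\tilde u\le1,\qquad u(0,t)>a,\qquad\lim_{t\to\infty}\tilde u(0,t)=a.
\]
By Lemma~\ref{lem:BC}, for a.e.\ $t>1$ the function $r^{N-1}w_r$ is absolutely continuous and compactly supported, and
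\begin{equation}\label{eq:radial}
(r^{N-1}w_r)_r=r^{N-1}(u_t-f(w)).
\end{equation}
We only consider times at which this holds for both solutions and $\D+\tilde\D<\infty$.

\subsection{Dimension $N=1$}

We will show that the flux of $u$ through the level $a$ is too small to feed the region where $u<a$.

Let $z$ be the solution of the PME in $x>0$ with $z(0,t)=a$ and $z(x,0)=0$. It has the form $z=Z(x/\sqrt t)$, where $Z$ is nonincreasing and compactly supported and $(Z^m)''=-\frac\xi2Z'$; see~\cite{AP}. Hence $Z^m$ is convex and $\beta:=-(Z^m)'(0)=\frac12\int_0^\infty Z>0$. By comparison $u\ge z$, so
\begin{equation}\label{eq:selfsimilar}
w(x,t)\ge A-\frac{\beta x}{\sqrt t}\ \text{ for }x\ge0,\qquad M(t):=\int_0^\infty\min\{u,a\}\,dx\ge2\beta\sqrt t.
\end{equation}
Note that $\beta$ does not depend on the reaction.

Let $H=\frac12w_x^2+F(w)$ and $P(t)=\max|w_x(\cdot,t)|$. By~\eqref{eq:radial}, $H_x=u_tw_x$. The Cauchy--Schwarz inequality gives
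\begin{equation}\label{eq:H}
|H(x,t)-H(y,t)|^2\le\D(t)\,P(t)\,|u(x,t)-u(y,t)|\qquad\text{for }x,y\ge0.
\end{equation}
Since $H=0$ for large $y$ and $F\ge0$, we get $P^3\le4\D$. Also $0\le E(t)\le\frac12\int w_x^2\le P(t)$. Then~\eqref{eq:energy} shows that the nonincreasing function $E$ satisfies $E'\le-E^3/4$ a.e., so $E(t)\le Ct^{-1/2}$. In summary,
\begin{equation}\label{eq:decay}
P^3\le4\D,\qquad\int_t^\infty\D\le Ct^{-1/2}.
\end{equation}

\begin{Lemma}\label{lem:top}
Let $\delta,\Lambda>0$. If $t$ is large and $\D(t)\le\Lambda t^{-3/2}$, then $2F(w(0,t))\le(1+3\delta)\beta^2/t$.
\end{Lemma}

\begin{proof}
Suppose that the inequality fails at such a time. By~\eqref{eq:decay}, $P\le Ct^{-1/2}$. For $0\le x\le\eta\sqrt t$ we thus have $u(0,t)-u(x,t)\le a^{1-m}Px\le C\eta$. By~\eqref{eq:H}, $|H(x,t)-H(0,t)|\le C\sqrt\eta/t$. Since $H(0,t)=F(w(0,t))$, we can fix $\eta=\eta(\delta,\Lambda)>0$ so that
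\begin{equation}\label{eq:steep}
2H(x,t)>(1+2\delta)\beta^2/t\qquad\text{for }0\le x\le\eta\sqrt t.
\end{equation}

Let $\Sigma\subset(A,w(0,t))$ be the interval of levels $s$ with
\[
(1+\delta)\beta^2/t\le2F(s)\le(1+2\delta)\beta^2/t.
\]
For $s\in\Sigma$ let $V_s$ be the even solution of $V''+f(V)=0$ with $V(0)=s$. It reaches the level $A$ at
\[
\ell(s)=\int_A^s\frac{d\sigma}{\sqrt{2(F(s)-F(\sigma))}},
\]
and afterwards it is affine with slope $-\sqrt{2F(s)}$. By Fubini's theorem,
\[
\int_\Sigma\ell(s)f(s)\,ds\le(w(0,t)-A)\max_\Sigma\sqrt{2F},\qquad\text{while}\qquad\int_\Sigma f=\frac{\delta\beta^2}{2t}.
\]
So there is $s\in\Sigma$ with $\ell(s)\le C(w(0,t)-A)\sqrt t=o(\sqrt t)$. If $t$ is large, \eqref{eq:selfsimilar} gives
\[
V_s(x)\le A-\sqrt{1+\delta}\,\beta\,\frac{x-\ell(s)}{\sqrt t}<w(x,t)\qquad\text{for }x\ge\eta\sqrt t.
\]

Suppose that $w(\cdot,t)-V_s$ has a zero in $[0,\eta\sqrt t]$. At the largest one $V_s'\le w_x\le0$. There $H\le\frac12V_s'^2+F(V_s)=F(s)$, against~\eqref{eq:steep}. Hence $w(\cdot,t)$ lies above the compact subsolution $(V_s)_+$. By Lemma~\ref{lem:sliding}, $u$ spreads, a contradiction.
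\end{proof}

Estimate~\eqref{eq:decay} and Lemma~\ref{lem:top} also hold for $\tilde u$, with $\kappa F$ in place of $F$. Fix $\delta>0$ and $\beta'<\beta$ such that $\beta\sqrt{(1+3\delta)/\kappa}<\beta'$. For $\Lambda>0$ let
\[
\mathcal B=\{t:\D(t)+\tilde\D(t)>\Lambda t^{-3/2}\}.
\]
For large $t\notin\mathcal B$ we have $2F(w(0,t))\le2F(\tilde w(0,t))\le(1+3\delta)\beta^2/(\kappa t)$.

Let $\xi(t)=\max\{x:u(x,t)\ge a\}$. For a.e.\ $t$,
\[
M'(t)=\int_{\xi(t)}^\infty u_t\,dx=|w_x(\xi(t),t)|=\sqrt{2H(\xi(t),t)}.
\]
Since $u(0,t)\to a$, \eqref{eq:H} gives $H(\xi(t),t)\le F(w(0,t))+o(1/t)$ for $t\notin\mathcal B$. So $M'(t)\le\beta'/\sqrt t$ for large $t\notin\mathcal B$.

By~\eqref{eq:decay}, $|\mathcal B\cap[T,2T]|\le CT/\Lambda$. H\"older's inequality then gives
\[
\int_{\mathcal B\cap[T,2T]}M'\le\int_{\mathcal B\cap[T,2T]}(4\D)^{1/3}\le C\Lambda^{-2/3}\sqrt T,
\]
with $C$ independent of $\Lambda$. Summing over dyadic intervals,
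\[
\limsup_{t\to\infty}M(t)/\sqrt t\le2\beta'+C\Lambda^{-2/3}.
\]
For large $\Lambda$ this contradicts~\eqref{eq:selfsimilar}. Theorem~\ref{thm:main} is proved for $N=1$.

\subsection{Dimension $N=2$}

Here the profiles are nearly logarithmic below the level $a$. We will see that a fixed gain in the flux then forces an unbounded gain in the radii of the level sets.

\medskip
\noindent\emph{Step 1. The flux.} We apply Lemma~\ref{lem:negative} to the solution with reaction $\kappa_1h$, which lies above $\tilde u$. This gives
\[
\kappa_1\int F(\tilde w)\le\frac12\int|\nabla\tilde w|^2=\tilde E(t)+\kappa\int F(\tilde w).
\]
Hence
\begin{equation}\label{eq:I}
\int F(w)\le\int F(\tilde w)\le C\qquad\text{for }t\ge1.
\end{equation}

We omit the variable $t$. Let $\varrho(\sigma)$ be the radius of the ball $\{w>\sigma\}$, and set
\begin{gather*}
\Phi(r)=r|w_r|,\qquad J(r)=\int_0^rf(w)\rho\,d\rho,\\
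\Psi(r)^2=2\int_0^r\Phi J'\,d\rho=2\int_{w(r)}^{w(0)}\varrho(\sigma)^2f(\sigma)\,d\sigma,\qquad\Psi\ge0.
\end{gather*}
For $r\ge\varrho(A)$ the function $\Psi$ equals a constant $\Psi_0>0$. We have $\Psi_0^2=\frac2\pi\int F(w)$, so $\Psi_0$ is bounded in time.

By~\eqref{eq:radial}, $\Phi=J-\int_0^ru_t\rho\,d\rho$. If $w(r)\ge A/4$, it follows that $|\Phi-J|\le Cr\D^{1/2}$ on $[0,r]$. Then $|\Psi(r)^2-J(r)^2|\le Cr\D^{1/2}J(r)$, and therefore
\begin{equation}\label{eq:flux}
|J(r)-\Psi(r)|+|\Phi(r)-\Psi(r)|\le Cr\D^{1/2}\qquad\text{if }w(r)\ge A/4.
\end{equation}
The same holds for $\tilde u$, with $\kappa f$ in the definitions of $\tilde J$ and $\tilde\Psi$.

\medskip
\noindent\emph{Step 2. A sequence of good times.} The mass $M=\int u$ satisfies $\varrho(A/4)^2\le CM$. By~\eqref{eq:flux},
\[
M'=2\pi J(\varrho(A))\le C+C(M\D)^{1/2}\le C+CM\D.
\]
Since $\D$ is integrable, Gronwall's inequality gives $M\le Ct$. Since $\D+\tilde\D$ is integrable, there is a sequence of times tending to infinity along which $t(\D+\tilde\D)\to0$. From now on all limits are taken along this sequence. Writing $R=\varrho(A/2)$ and $R'=\varrho(A/4)$, we have
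\begin{equation}\label{eq:good}
R'(\D+\tilde\D)^{1/2}\to0.
\end{equation}
By~\eqref{eq:flux},
\[
\frac A4=\int_R^{R'}\Phi\,\frac{dr}r\le\Psi_0\log\frac{R'}R+o(1).
\]
Hence $\Psi_0\ge cR/R'$, and~\eqref{eq:good} improves to
\begin{equation}\label{eq:error}
R(\D+\tilde\D)^{1/2}=o(\Psi_0).
\end{equation}

\medskip
\noindent\emph{Step 3. $\Psi_0\to0$.} For $r\ge R$ we have $\Phi_r=-ru_t$. By the Cauchy--Schwarz inequality,
\[
|\Phi(r)^2-\Phi(R)^2|\le2\int_R^r\rho^2|w_\rho u_t|\,d\rho\le Cr\D^{1/2}\Big(\max_{[R,r]}\Phi\Big)^{1/2}.
\]
Fix $\Lambda>1$. By~\eqref{eq:flux} and~\eqref{eq:good}, $\Phi=\Psi_0+o(1)$ uniformly on $[R,\Lambda R]$. Thus
\[
\frac A2\ge w(R)-w(\Lambda R)=(\Psi_0+o(1))\log\Lambda.
\]
As $\Lambda$ is arbitrary, $\Psi_0\to0$.

\medskip
\noindent\emph{Step 4. Comparison of the level sets.} Define $\sigma_1>A$ by $\Psi(\varrho(\sigma_1))=\Psi_0/2$, so that
\[
\int_A^{\sigma_1}\varrho^2f\,d\sigma=\frac38\Psi_0^2.
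\]
By~\eqref{eq:flux} and~\eqref{eq:error}, on $[0,R]$ we have $\Phi=\Psi+o(\Psi_0)$ and $\tilde\Phi=\tilde\Psi+o(\Psi_0)$. In particular,
\[
\Psi_0/4\le\Phi(\varrho(\sigma))\le2\Psi_0\qquad\text{for }\sigma\in[A/2,\sigma_1].
\]
Let $r\le R$ be such that $\sigma=\tilde w(r)\le\sigma_1$. Note that $\sigma\ge w(R)=A/2$. Since $\tilde\varrho\ge\varrho$, we have $\tilde\Psi(r)\ge\sqrt\kappa\,\Psi(\varrho(\sigma))$. Hence, far enough along the sequence,
\[
\tilde\Phi(r)\ge\kappa^{1/4}\,\Phi(\varrho(\sigma)).
\]

Now $(\log\varrho)'(\sigma)=-1/\Phi(\varrho(\sigma))$, and likewise for $\tilde\varrho$ at the levels just considered. Let $\sigma\in[A,\sigma_1]$. If $\tilde\varrho(\sigma)<R$, then
\[
\log\frac R{\tilde\varrho(\sigma)}=\int_{\tilde w(R)}^\sigma\frac{d\sigma'}{\tilde\Phi(\tilde\varrho(\sigma'))}\le\kappa^{-1/4}\int_{A/2}^\sigma\frac{d\sigma'}{\Phi(\varrho(\sigma'))}=\kappa^{-1/4}\log\frac R{\varrho(\sigma)}.
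\]
The inequality between the two ends is trivial if $\tilde\varrho(\sigma)\ge R$. Since $\log(R/\varrho(\sigma))\ge A/(4\Psi_0)$, we obtain
\[
\tilde\varrho(\sigma)\ge e^{c/\Psi_0}\varrho(\sigma)\quad\text{for }\sigma\in[A,\sigma_1],\qquad c=(1-\kappa^{-1/4})A/4.
\]
By Step 3,
\[
\int F(\tilde w)\ge\pi\int_A^{\sigma_1}\tilde\varrho^{\,2}f\,d\sigma\ge\frac{3\pi}8\,\Psi_0^2\,e^{2c/\Psi_0}\to\infty.
\]
This contradicts~\eqref{eq:I} and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:threshold}}

We return to an arbitrary reaction and dimension. Let $\lambda^*$ be the infimum of the parameters for which $u^\lambda$ spreads, with $\lambda^*=\infty$ if there are none. By comparison, $u^\lambda$ spreads for $\lambda>\lambda^*$. If $\lambda<\lambda'<\lambda^*$, then $u^{\lambda'}$ does not spread, so $u^\lambda$ vanishes by Theorem~\ref{thm:main}.

Assume now that the family is continuous in $L^1$. By (P1) and Lemma~\ref{lem:ball}, the set of parameters giving spreading is open. If $a>0$, vanishing is equivalent to $\max_{\overline B_{R_0}}u(\cdot,t)<a$ for some $t>0$, which is also an open condition. If $0<\lambda^*<\infty$, then $\lambda^*$ belongs to neither of these open sets.\qed

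\end{document}
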